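# The two-parameter skew Littlewood identity by transposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Chen and Ding's two-parameter skew Littlewood identity for stable spin Hall–Littlewood functions. The two sides are products of the same $2\times2$ matrices $M_j$, with each factor transposed on one side. The recurrence defining the boundary weights is a linear relation among the entries of $M_j$. If its coefficients are arranged in a matrix $C_j$, the relation says that $M_jC_j$ is symmetric, and the identity follows by telescoping. The same proof shows that the identity survives when the $q$-dependent factors in the vertex weights are replaced by essentially arbitrary sequences.

## 1. The theorem

Fix $0<q<1$, $-1<s\le 0$ and $0<x<1$. For a partition $\lambda$, let $\lambda'$ be its conjugate and let $m_j(\lambda)=\lambda'_j-\lambda'_{j+1}$ be the multiplicity of the part $j$. Write $\mu\prec\lambda$ if $\lambda'_j-\mu'_j\in\{0,1\}$ for all $j\ge1$.

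**The functions.** For $\kappa\prec\mu\prec\lambda$, put $\delta_j=\lambda'_j-\mu'_j$ and $\varepsilon_j=\mu'_j-\kappa'_j$. The one-variable stable spin Hall–Littlewood functions [BMP, §3], [CD, §2.2] are

$$
f_{\lambda/\mu}(x)=x^{\delta_1}\prod_{j\ge1}\frac{\varphi_{m_j(\mu)}(\delta_j,\delta_{j+1})}{1-sx},
\qquad
g_{\mu/\kappa}(x)=x^{\varepsilon_1}\prod_{j\ge1}\frac{\psi_{m_j(\mu)}(\varepsilon_j,\varepsilon_{j+1})}{1-sx},
\tag{1}
$$

with the vertex weights

$$
\begin{array}{c|cccc}
 &(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
\varphi_m&1-sxq^m&x(1-q^m)&1-s^2q^m&x-sq^m\\
\psi_m&1-sxq^m&x(1-s^2q^m)&1-q^m&x-sq^m
\end{array}
\tag{2}
$$

Both functions vanish when their indices do not interlace.

In the notation of [CD], the two rows of (2), divided by $1-sx$, are $M^*_{x,s}(m+\delta-\delta',\delta;m,\delta')$ and $L_{x,s}(m-\varepsilon+\varepsilon',\varepsilon;m,\varepsilon')$. We have only indexed both by the multiplicity in the middle partition $\mu$.

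**The boundary weights.** Let $t\in\mathbb C$ and $\zeta\in\mathbb C\setminus\{0\}$. Put $U=1-t$ and $V=\zeta^{-1}-t\zeta$. For $j\in\mathbb Z$, let $\alpha_j=U$ if $j$ is even and $\alpha_j=V$ if $j$ is odd. Define $\theta_j(m)$ by $\theta_j(-1)=0$, $\theta_j(0)=1$ and, for $m\ge0$,

$$
(1-s^2q^m)\,\theta_j(m+1)=(\alpha_j+sq^m\alpha_{j+1})\,\theta_j(m)+t(1-q^m)\,\theta_j(m-1).
\tag{3}
$$

Thus $\theta_j(m)$ is the number $E_m$ of [CD] for even $j$, and $O_m$ for odd $j$. Set

$$
W_\lambda=\prod_{j\ge1}\theta_j\bigl(m_j(\lambda)\bigr),
\qquad
\Phi=\frac{(1-t\zeta x)(1+x/\zeta)}{1-x^2}=\frac{1+Vx-tx^2}{1-x^2}.
$$

**Theorem 1** ([CD, Theorem 1.1]). *For every partition $\mu$,*

$$
\sum_\lambda W_\lambda f_{\lambda/\mu}(x)=\Phi\sum_\kappa W_\kappa\, g_{\mu/\kappa}(x).
\tag{4}
$$

*The left sum converges absolutely and the right sum is finite. For $0\le t<1$ and $\zeta>0$, all the weights $W_\lambda$ are nonnegative if and only if $(-s)U\le V$ and $(-s)V\le U$.*

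This is the main theorem of [CD], on which the half-space random field of that paper is built.

## 2. Earlier proofs and what is new

**Special cases.** At $s=0$, the non-skew multivariable identity is due to Warnaar [Wa]. Still at $s=0$, Barraquand, Borodin, Corwin and Wheeler [BBCW] treated $(t,\zeta)=(1,1)$ by moving a boundary vertex through a row of a vertex model. He [He, §2] extended their argument to two parameters by a computation with the Rogers–Szegő recurrence. For nonzero spin, Littlewood identities with special boundary weights were proved by Gavrilova [Ga] and by Fischer and Gangl [FG].

**The general case.** We know of two proofs. Both rest on a boundary (reflection) equation.

- Chen and Ding [CD, §2.3] exhibit an explicit $2\times2$ solution and verify it directly.
- Gavrilova and Korotkikh [GK, Theorem 5.3] prove a version with column-dependent parameters. They obtain their boundary equations from the action of a $q$-Onsager coideal subalgebra on evaluation modules of $U_q(L\mathfrak{sl}_2)$. This machinery gives much more, including spin $q$-Whittaker identities.

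The proof in [CD] is the simpler of the two, so we compare with it.

**What is new.** Our proof rests on two observations.

1. In a suitable normalization, each transfer matrix on the right of (4) is the transpose of the corresponding matrix on the left.
2. Any linear relation among the entries of a $2\times2$ matrix $M$ says that $MC$ is symmetric, where $C$ is the array of its coefficients. It therefore gives $MC=C^{\mathsf T}M^{\mathsf T}$.

The defining recurrence (3) is such a relation. So the boundary equation does not have to be solved or checked: it restates the definition of $W_\lambda$. The matrix $C$ obtained in this way also removes the later computations of [CD].

| | Proof in [CD] | Proof below |
|---|---|---|
| Transfer matrices | two families | one family |
| Intertwining matrix | supplied in advance | read off from (3) |
| Local relation | four entries verified | (3) itself, rewritten |
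| Infinite tail of the row | summed in closed form for each parity | only bounded |
| Ends of the row | two identities, one needing a quartic factorization | one identity, from $U+t=1$ |
| Exceptional parameters | $(x-t\zeta)(x+\zeta^{-1})$ is cancelled, and its zeros need a continuity argument | none |

The proof also gives an extension to general weights (Proposition 2), which we have not seen elsewhere.

**What is borrowed.** The scheme of passing a $2\times2$ matrix along a row comes from [BBCW, He, CD]. Up to rescaling and reindexing, our $C_j$ turns out to be the adjugate of the matrix $S_j$ of [CD]. Relations between a monodromy matrix and its transpose also occur in the theory of integrable boundary states [PPV, Go]. The short positivity argument is that of [CD] and is included for completeness. No result from these papers is used in the proof.

## 3. Proof of Theorem 1

Fix $\mu$. Rows and columns of matrices are indexed by $0,1$, and $e_0,e_1$ are the standard column vectors.

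### Step 1. The two sides use transposed matrices

For $j\ge1$ and $m=m_j(\mu)$, put

$$
M_j=\frac1{1-sx}
\begin{pmatrix}
(1-sxq^m)\,\theta_j(m)&(1-q^m)\,\theta_j(m-1)\\[2pt]
x(1-s^2q^m)\,\theta_j(m+1)&(x-sq^m)\,\theta_j(m)
\end{pmatrix}.
$$

We have $m_j(\lambda)=m+\delta_j-\delta_{j+1}$ and $m_j(\kappa)=m+\varepsilon_{j+1}-\varepsilon_j$. In $f$, distribute the prefactor over the columns as $x^{\delta_1}=\prod_jx^{\delta_j-\delta_{j+1}}$. In $g$, leave the prefactor alone. Then (1) and (2) read

$$
W_\lambda f_{\lambda/\mu}(x)=\prod_{j\ge1}M_j(\delta_j,\delta_{j+1}),
\qquad
W_\kappa\, g_{\mu/\kappa}(x)=x^{\varepsilon_1}\prod_{j\ge1}M_j(\varepsilon_{j+1},\varepsilon_j).
\tag{5}
$$

A finitely supported $0$–$1$ sequence $\delta$ or $\varepsilon$ fails to come from a partition only if it makes some multiplicity equal to $-1$. In that case the corresponding product in (5) contains $\theta_j(-1)=0$. We may therefore sum over all such sequences. For $N\ge\mu_1$ this gives

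$$
\sum_{\lambda:\,\lambda_1\le N}W_\lambda f_{\lambda/\mu}(x)=(1,1)\,M_1\cdots M_N\,e_0,
\qquad
\sum_\kappa W_\kappa\, g_{\mu/\kappa}(x)=(1,x)\,M_1^{\mathsf T}\cdots M_N^{\mathsf T}\,e_0.
\tag{6}
$$

The second sum is finite because $\kappa\subseteq\mu$.

### Step 2. The recurrence says that a matrix is symmetric

For $j\in\mathbb Z$, let $b_j=\sum_{k\ge1}\alpha_{j+k}x^k$. Then

$$
b_{j+1}=b_{j-1},\qquad x\alpha_j=b_{j-1}-xb_j,\qquad 1+b_0=1+\frac{Vx+Ux^2}{1-x^2}=\Phi.
\tag{7}
$$

The first two relations express the middle coefficient of (3) through the diagonal vertex weights:

$$
x(\alpha_j+sq^m\alpha_{j+1})=b_{j-1}(1-sxq^m)-b_j(x-sq^m).
$$

Hence (3), multiplied by $x/(1-sx)$, is

$$
M_j(1,0)+b_j\,M_j(1,1)=b_{j-1}\,M_j(0,0)+xt\,M_j(0,1).
\tag{8}
$$

The two sides of (8) are the two off-diagonal entries of $M_jC_j$, where

$$
C_j=\begin{pmatrix}1&b_{j-1}\\ b_j&xt\end{pmatrix}.
$$

So $M_jC_j$ is symmetric. Since $b_j$ has period two, $C_j^{\mathsf T}=C_{j-1}$. Therefore $M_jC_j=(M_jC_j)^{\mathsf T}=C_{j-1}M_j^{\mathsf T}$, and

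$$
M_1\cdots M_N\,C_N=C_0\,M_1^{\mathsf T}\cdots M_N^{\mathsf T}.
\tag{9}
$$

By (7) and $U+t=1$, we have $b_{-1}+xt=x(U+b_0+t)=x\Phi$. Thus $(1,1)\,C_0=\Phi\cdot(1,x)$. Also $C_Ne_0=e_0+b_Ne_1$. Multiply (9) by $(1,1)$ on the left and by $e_0$ on the right. By (6),

$$
\sum_{\lambda:\,\lambda_1\le N}W_\lambda f_{\lambda/\mu}(x)\;+\;b_N\,(1,1)\,M_1\cdots M_N\,e_1
\;=\;\Phi\sum_\kappa W_\kappa\, g_{\mu/\kappa}(x).
\tag{10}
$$

### Step 3. Let $N\to\infty$

Put $r=(x-s)/(1-sx)$. Then $0<r<1$, because $x-s>0$ and $(1-sx)-(x-s)=(1-x)(1+s)>0$.

For $j>\mu_1$ we have $m_j(\mu)=0$, so $M_je_1=re_1$. The second term in (10) is therefore $O(r^N)$, and (4) follows.

For absolute convergence, let $\mu\prec\lambda$ with $\lambda_1=n>\mu_1$. Then $\delta_j=1$ for $\mu_1<j\le n$, so there are at most $2^{\mu_1}$ such $\lambda$ for each $n$. By (5), each contributes

$$
\Bigl(\prod_{j\le\mu_1}M_j(\delta_j,\delta_{j+1})\Bigr)\,r^{\,n-\mu_1-1}\,M_n(1,0).
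$$

This is $O(r^n)$, since $M_n(1,0)=b_{n-1}-rb_n$ by (8), which is bounded.

### The positivity criterion

Let $0\le t<1$ and $\zeta>0$. The two inequalities are necessary, because

$$
W_{(1)}=\frac{V+sU}{1-s^2},\qquad W_{(2)}=\frac{U+sV}{1-s^2}.
$$

Conversely, suppose they hold. Then $U>0$ and $V\ge -sU\ge0$, so $\alpha_j+sq^m\alpha_{j+1}\ge\alpha_j+s\alpha_{j+1}\ge0$. Also $t(1-q^m)\ge0$ and $1-s^2q^m>0$. Induction in (3) gives $\theta_j(m)\ge0$ for all $j$ and $m$, so every $W_\lambda$ is nonnegative. This completes the proof of Theorem 1. ∎

## 4. Two by-products

### General weights

Steps 1 and 2 treat $sq^m$, $1-q^m$ and $1-s^2q^m$ as three unrelated numbers. They never compare the vertex weights at two different multiplicities or in two different columns. So the one-variable identity does not depend on the Yang–Baxter equation for these weights.

**Proposition 2.** *Let $t,V,x\in\mathbb C$ with $0<|x|<1$. Put $U=1-t$ and $\Phi=(1+Vx-tx^2)/(1-x^2)$. For $j\ge1$ and $m\ge0$, choose complex numbers $\sigma_j(m)$, $d_j(m)$ and $u_j(m)\ne0$. Assume that $x\sigma_j(0)\ne1$ for all $j$ and that*

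$$
\rho:=\sup_{j\ge1}|r_j|<1,\qquad\text{where }\ r_j=\frac{x-\sigma_j(0)}{1-x\sigma_j(0)}.
$$

*In column $j$ of (1)–(3), make the replacements*

$$
sq^m\to\sigma_j(m),\qquad 1-q^m\to d_j(m),\qquad 1-s^2q^m\to u_j(m),
$$

*and replace the denominator $1-sx$ by $1-x\sigma_j(0)$. Then (4) holds for every $\mu$, and its left side converges absolutely.*

*Proof.* Since $u_j(m)\neq0$, the recurrence determines $\theta_j$. Steps 1 and 2 hold word for word after the replacements, and they give (10).

For $j>\mu_1$ we now have $M_je_1=r_je_1$. By (8), $M_j(1,0)=b_{j-1}-r_jb_j$, which is bounded. Both estimates of Step 3 therefore hold with $\rho$ in place of $r$. ∎

For example, both $s$ and $q$ may be complex and may vary from column to column, provided $\sup_j|s_j|<1$ and $|q_j|\le1$. Column-dependent spins with a common $q$ are also treated in [GK].

### Refinement by length

Return to the setting of Theorem 1, and write $\ell(\lambda)=\lambda'_1$. For $i\in\{0,1\}$, let $F_i$ be the part of $\sum_\lambda W_\lambda f_{\lambda/\mu}(x)$ with $\ell(\lambda)=\ell(\mu)+i$. Let $G_i$ be the part of $\sum_\kappa W_\kappa g_{\mu/\kappa}(x)$ with $\ell(\kappa)=\ell(\mu)-i$.

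Apply (9) to $e_0$ and let $N\to\infty$ as in Step 3. This gives $(F_0,F_1)^{\mathsf T}=C_0\,(G_0,G_1/x)^{\mathsf T}$, that is,

$$
F_0=G_0+(\Phi-t)\,G_1,\qquad F_1=(\Phi-1)\,G_0+t\,G_1.
$$

After division by $\Phi$, the four coefficients are the boundary weights of the half-space six-vertex model in [He].

When $x=t\zeta$ we have $\Phi=1+t$, and so $F_1=tF_0$ for every $\mu$. This recovers the Bernoulli law with parameter $t/(1+t)$ in [CD, Proposition 3.6]. It is one of the cases that the proof of (4) in [CD] reaches only by continuity.

## References

[BBCW] G. Barraquand, A. Borodin, I. Corwin and M. Wheeler, *Stochastic six-vertex model in a half-quadrant and half-line open ASEP*, arXiv:1704.04309.

[BMP] A. Bufetov, M. Mucciconi and L. Petrov, *Yang–Baxter random fields and stochastic vertex models*, Adv. Math. 388 (2021).

[CD] K. Chen and X.-M. Ding, *Two-parameter Littlewood identities and half-space Yang–Baxter random fields for stable spin Hall–Littlewood symmetric functions*, arXiv:2106.12557 (revised version).

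[FG] I. Fischer and M. Gangl, *Two Littlewood identities for fully inhomogeneous spin Hall–Littlewood symmetric rational functions*, arXiv:2603.29836.

[Ga] S. Gavrilova, *Refined Littlewood identity for spin Hall–Littlewood symmetric rational functions*, Algebraic Combinatorics 6 (2023), 37–51.

[GK] S. Gavrilova and S. Korotkikh, *Reflection equations and Littlewood identities for spin Hall–Littlewood and $q$-Whittaker functions*, arXiv:2610.36644.

[Go] T. Gombor, *Exact overlaps for all integrable two-site boundary states of $\mathfrak{gl}(N)$ symmetric spin chains*, arXiv:2311.04870.

[He] J. He, *Boundary current fluctuations for the half space ASEP and six vertex model*, arXiv:2303.16335.

[PPV] B. Pozsgay, L. Piroli and E. Vernier, *Integrable matrix product states from boundary integrability*, arXiv:1812.11094.

[Wa] S. O. Warnaar, *Rogers–Szegő polynomials and Hall–Littlewood symmetric functions*, J. Algebra 303 (2006), 810–830; arXiv:0708.3110.
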